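# Global maximal contact and a short proof of definable desingularization over Henselian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Nowak's theorems on definable resolution of hypersurfaces and definable transformation of ideals to normal crossings. Over a valued field, definable analytic data can be patched along finite clopen partitions. Hypersurfaces of maximal contact therefore exist globally, and resolution becomes an induction on dimension with no gluing step. Neither the closedness theorem nor any resolution theorem is used. We check afterwards that the centres are admissible for the Bierstone–Milman invariant.

## 1. Introduction

### Setting

Let $K$ be a Henselian, non-trivially valued field of equicharacteristic zero with a separated analytic $\mathcal A$-structure [CL]. *Definable* means definable with parameters in the analytic language.

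Let $L$ be an elementary extension of $K$. A function is *analytic* at $a\in L^n$ if near $a$ it has the form $F((x-a)/c)$, with $F\in L\otimes_{L^\circ}A_{n,0}(L)$ and $c\in L^\times$. We use only the following standard local facts.

* **(A1)** Analyticity at a point is an open condition. Analytic functions include the polynomials, are closed under composition, and are differentiable with analytic partial derivatives.
* **(A2)** The inverse and implicit function theorems hold.
* **(A3)** A germ with zero Taylor series is zero.
* **(A4)** A germ vanishing on $\{x_1=0\}$ is divisible by $x_1$.

These follow from Weierstrass division and composition of power series; see [CL, §§4.1, 4.5] and [N2, §§2–3].

Following [N1], a definable manifold or map is *strong analytic* if it is analytic over every such $L$. Our manifolds are pure-dimensional submanifolds of some $K^n$, not necessarily closed or bounded. This includes the submanifolds of products of polydiscs and projective spaces used in [N1]; see §3.

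Consider a sequence of blowups $M_{j+1}\to M_j$ with closed smooth centres $C_j$. We call $j$ the *year*. Let $E_j$ be the family of exceptional hypersurfaces in $M_j$, with $E_0=\emptyset$. The centre $C_j$ is *admissible* if it has normal crossings with $E_j$ and the Bierstone–Milman invariant $\operatorname{inv}$ is locally constant on it. The definition of $\operatorname{inv}$ is recalled in §6.

**Theorem.** *Let $f_1,\dots,f_p$ be strong analytic functions on a strong analytic manifold $M_0$, generating an ideal sheaf $\mathcal I$ with no zero stalk. There is a finite sequence of strong analytic blowups, with admissible strong analytic centres, with the following properties.*

**(a)** *The last weak transform of $\mathcal I$ is the unit ideal. The pull-back of $\mathcal I$ is locally generated by a monomial in equations of the exceptional hypersurfaces, which have normal crossings.*

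**(b)** *Let $p=1$, and let $X_j$ be the successive transforms of the hypersurface $X=V(f_1)$. There is a year $k$ such that:*

1. *for each $j<k$, either $C_j\subset\operatorname{Sing}X_j$, or $X_j$ is smooth and $C_j\subset X_j\cap\bigcup E_j$;*
2. *$X_k$ is smooth or empty, and $X_k$ and $E_k$ simultaneously have only normal crossings.*

**(c)** *On each $M_j$, the function $\operatorname{inv}$ takes finitely many values and has definable level sets. Each centre lies in its maximum locus.*

As in [BM1, N1], a hypersurface carries the structure given by its equation. Thus $\operatorname{Sing}X_j$ is the set where that equation has order at least $2$. The hypothesis on stalks only removes the clopen definable set on which all the $f_i$ vanish locally (Lemma 1).

### Previous results

Parts (b) and (a) are the main theorem of Nowak [N1, §3] and its companion for ideals. Part (c) is established there in the course of the proof. The theorems are taken up again in [N3].

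The only proof I know is that of [N1]. It has three layers.

1. It imports the theory of Bierstone and Milman [BM1]: semicontinuity and stabilization of $\operatorname{inv}$, the structure of its maximum locus, and its decrease under blowing up.
2. It proves that each entry of $\operatorname{inv}$ is definable, using definable families of coordinate systems.
3. It constructs definable blowups using the closedness theorem [N2]. That theorem rests on elimination of valued field quantifiers, cell decomposition, and quantifier elimination for ordered abelian groups.

The shorter algebraic proofs of resolution [W, Ko, BM3] also require a substantial argument to glue the results obtained on different local hypersurfaces of maximal contact.

### What is new

The new step is to construct **one global definable hypersurface of maximal contact** at each stage of the induction (Lemma 5). Different local choices never have to be compared, and definability is automatic. The patching needed for this comes from a short argument with balls (Lemma 2), which also replaces the closedness theorem. None of the three layers above is used.

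Sections 2–5 construct the blowups and prove termination from (A1)–(A4) and first-order compactness alone. Section 6 verifies the condition on $\operatorname{inv}$. From [BM1] it takes only the definition of $\operatorname{inv}$ and the fact that it is well defined, which the statement of the theorem already presupposes.

The local devices in the induction are classical: marked functions, maximal contact, coefficients, old and new divisors, and the monomial case [H, V, BM1, W, BM3]. Working from axioms like (A1)–(A4) follows [BM2]. The compactness argument in Lemma 1 and the use of nearest points in Lemma 3 come from [N1]. Definable clopen refinements were obtained in [N3, N4] from the closedness theorem. All these ingredients are proved below in the form needed.

## 2. Definable calculus

From now on, manifolds and functions are strong analytic, except for germs and local coordinates.

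Every global object below is given by a first-order formula with parameters in $K$. Its analyticity is deduced from (A1)–(A4), the analyticity of earlier objects, and first-order conditions such as coverings, non-vanishing of derivatives and bounds on orders. These conditions pass to each elementary extension. **The same deduction therefore proves strong analyticity**, and we do not repeat this remark.

Let $N\subset K^n$ have dimension $m$. For a linear map $\ell:K^n\to K^m$, let $N_\ell$ be the open set where $\ell$ gives local coordinates on $N$. Tangent spaces and derivatives are defined by limits. Hence $N_\ell$ is definable, and so are the partial derivatives of a function with respect to $\ell$. The sets $N_\ell$ for the coordinate projections cover $N$.

**Lemma 1.** *Let $f$ be a function on $N$. The sets $\{\operatorname{ord}f\ge k\}$ are closed and definable. The set $\{\operatorname{ord}f=\infty\}$ is clopen and definable. The finite values of $\operatorname{ord}f$ are bounded.*

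*Proof.* On each $N_\ell$, the condition $\operatorname{ord}f\ge k$ is the vanishing of finitely many derivatives. The intersection of these sets over all $k$ is closed. By (A3) it is the interior of $\{f=0\}$, so it is open and definable.

Suppose the finite values were unbounded. By compactness, some elementary extension would contain a point where $f$ has infinite order and a nonzero germ. This contradicts (A3). ∎

**Lemma 2 (patching).** *If definable open sets $W_1,\dots,W_k$ cover $N$, then $N$ has a partition into definable clopen sets $U_i\subset W_i$.*

*Proof.* Use the maximum norm. For $r\in|K^\times|$ let $B(x,r)=\{z\in N:|z-x|\le r\}$, and put
$$R_i(x)=\{r: B(x,r)\subset W_i\}.$$
These are initial segments of $|K^\times|$, so they are linearly ordered by inclusion. The largest is nonempty. Let $i(x)$ be the least index giving the largest one.

Take $r\in R_{i(x)}(x)$ and $z\in B(x,r)$. For $r'\ge r$ we have $B(z,r')=B(x,r')$. So for every $i$, the sets $R_i(z)$ and $R_i(x)$ have the same elements $\ge r$. It follows that $i(z)=i(x)$. Put $U_i=\{x:i(x)=i\}$. ∎

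Given functions on the $W_i$, their restrictions to the $U_i$ form a single function on $N$. We call this *patching*. No compatibility on overlaps is needed.

**Lemma 3 (global equations).** *Let $C\subset M$ be a closed submanifold of codimension $q\ge1$. There is a map $\theta:M\to K^q$ with zero set $C$ that is a submersion along $C$.*

*Proof.* Let $u$ and $w$ be tuples of ambient coordinates, of lengths $\dim C$ and $q$. For $x\in M$, let $\rho(x)$ be the point of $\{c\in C:u(c)=u(x)\}$ that is strictly nearer to $x$ than all the others, if there is one. Let $W_{u,w}$ be the largest open subset of $M_{(u,w)}$ on which

* $\rho$ is defined and continuous, with values in $C_u$, and
* $w-w\circ\rho$ has no zero outside $C$.

This set is definable. On it, continuity gives $\rho=(u|_C)^{-1}\circ u$ locally. Hence $w-w\circ\rho$ is locally of the form $w-\varphi(u)$ with $\varphi$ analytic. It is a submersion with zero set $C\cap W_{u,w}$.

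Given $a\in C$, choose $u,w$ and a ball $B$ about $a$ in $M$ such that $(u,w)$ is a chart on $B$ and $u$ is a chart on $C\cap B$. For $x$ near $a$, exactly one $c\in C\cap B$ has $u(c)=u(x)$. Points outside $B$ are farther from $x$, so $\rho(x)=c$. If also $w(x)=w(c)$, then $x=c$. Thus $a\in W_{u,w}$.

Now patch the finitely many maps $w-w\circ\rho$ with the constant map $(1,\dots,1)$ on $M\setminus C$. ∎

For a closed smooth hypersurface $H$, we write $\theta_H$ for such an equation.

## 3. Blowups and marked functions

Let $P\subset K^q$ consist of the vectors of norm $1$ whose first coordinate of norm $1$ equals $1$. It is a disjoint union of $q$ clopen polydiscs, and is a copy of $\mathbb P^{q-1}(K)$. With $\theta$ as in Lemma 3, the blowup of $M$ along $C$ is
$$M'=\{(x,\xi,y)\in M\times P\times K:\theta(x)=y\xi\},\qquad \sigma(x,\xi,y)=x.$$
The usual charts show that $M'$ is a manifold. The function $y$ is a global equation of the exceptional hypersurface. The *strict transform* $N'$ of a closed submanifold $N$ is the closure of $\sigma^{-1}(N\setminus C)$.

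Let $\mathcal E$ be a finite family of closed smooth hypersurfaces of $M$, and let $\mathcal E(a)$ denote its members through $a$.

* $\mathcal E$ is *transverse* to $N$ if, at each $a\in N$, the equations of the members of $\mathcal E(a)$ restrict to part of a coordinate system on $N$.
* $C$ has *normal crossings* with $\mathcal E$ if, at each $a\in C$, the same holds on $C$ for those members of $\mathcal E(a)$ that do not contain the germ of $C$.

Suppose that both conditions hold and $C\subset N$. Near $a\in C$, take equations of $N$ and of the members containing $C$, and complete them to independent equations of $C$. Add the equations of the other members of $\mathcal E(a)$, and complete to a coordinate system. Then $N$, $C$ and all members of $\mathcal E(a)$ are coordinate subspaces. In particular, our notion of normal crossings is the usual one.

If $C=\{x_k=0:k\in I\}$ in coordinates on $N$, then $N'$ is covered by charts indexed by $i\in I$, in which $\sigma$ is
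$$x_i=x_i',\qquad x_k=x_i'x_k'\quad(k\in I\setminus\{i\}),\qquad x_k=x_k'\quad(k\notin I).\tag{1}$$
Here $y$ equals $x_i'$ up to a unit, which we suppress in local calculations. Where $C$ is open in $N$, no point of $N'$ lies over it.

Let $\mathcal E'$ consist of the strict transforms of the members of $\mathcal E$, together with $\{y=0\}$. By (1), $\mathcal E'$ is transverse to $N'$.

**Lemma 4.** *Let $f$ be a function on $N$ of order at least $\mu$ at every point of $C$. Then $f'=y^{-\mu}f\circ\sigma$ is a function on $N'$.*

*Suppose moreover that $\operatorname{ord}_af=\mu$ at $a\in C$, with initial form $F$, and that $a'\in N'$ lies over $a$. Then $y$ does not divide $f'$ at $a'$, and $\operatorname{ord}_{a'}f'\le\mu$. If equality holds, then $F$ has order $\mu$ at the nonzero normal vectors representing $a'$.*

*Proof.* Repeated use of (A4) gives $f\in(x_k:k\in I)^\mu$ locally. So $f'$ is analytic by (1), and it is definable as a continuous extension.

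The form $F$ involves only the $x_k$ with $k\in I$. In chart $i$, the restriction of $f'$ to the fibre over $a$ is $F|_{x_i=1}$, a nonzero polynomial of degree at most $\mu$. Hence $y\nmid f'$ and $\operatorname{ord}_{a'}f'\le\mu$. In case of equality, this polynomial has order $\mu$ at $a'$. The identity $F(x)=x_i^\mu F(x/x_i)$ then gives the last claim. ∎

A *system* $(N,\mathcal H,\mathcal E)$ in $M$ consists of a closed submanifold $N$, a family $\mathcal E$ transverse to $N$, and a finite nonempty family $\mathcal H$ of pairs $(h,\mu)$. Here $h$ is a function on $N$ and the *weight* $\mu$ is a positive integer. Its *support* is the closed definable set
$$S(\mathcal H)=\{a\in N:\operatorname{ord}_ah\ge\mu\text{ for all }(h,\mu)\in\mathcal H\}.$$
The system is *exact* if at each point of its support some pair has $\operatorname{ord}_ah=\mu$.

A centre is *permissible* if it lies in $S(\mathcal H)$ and has normal crossings with $\mathcal E$. Blowing it up gives the *transform* $(N',\mathcal H',\mathcal E')$, where
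$$\mathcal H'=\{(y^{-\mu}h\circ\sigma,\mu):(h,\mu)\in\mathcal H\}.$$
Clearly $\sigma(S(\mathcal H'))\subset S(\mathcal H)$. Along a sequence of blowups we keep the same letters for the successive transforms.

## 4. Global maximal contact

A *reduction* of a system $(N,\mathcal G,\mathcal E)$ is a system $(Z,\mathcal C,\mathcal E^{\rm new})$ with the following properties. First, $\mathcal E^{\rm new}\subset\mathcal E$, and $Z$ is a hypersurface of $N$ containing $S(\mathcal G)$. Second, near each $a\in Z$ there are coordinates $(x,t)$ on $N$ such that, after multiplying the functions of $\mathcal G$ and $\mathcal C$ by suitable units:

* **(i)** $Z=\{t=0\}$, and the members of $\mathcal E^{\rm new}(a)$ cut out hyperplanes $\{x_i=0\}$;
* **(ii)** $\mathcal C=\{(\partial_t^qh|_Z,\ \mu-q):(h,\mu)\in\mathcal G,\ 0\le q<\mu\}$;
* **(iii)** some $(f,\mu)\in\mathcal G$ has $\partial_t^{\mu-1}f|_Z=0$ and $\partial_t^\mu f(a)\ne0$.

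Taylor expansion in $t$ shows that $S(\mathcal C)=S(\mathcal G)$.

**Lemma 5.**

1. *An exact system with nonempty support has a reduction with $\mathcal E^{\rm new}=\emptyset$.*
2. *If a centre is permissible for both a system and its reduction, then the transform of the reduction is a reduction of the transform.*

*Proof.* (1) Let $m=\dim N$ and $a\in S(\mathcal G)$. Choose $(f,\mu)\in\mathcal G$ with $\operatorname{ord}_af=\mu$; in particular $m\ge1$. Choose ambient coordinates $u_1,\dots,u_m$ forming a chart at $a$. The initial form $F$ of $f$ satisfies $F(c,1)\ne0$ for some $c\in\{0,\dots,\mu\}^{m-1}$. Put
$$\ell=(u_1-c_1u_m,\ \dots,\ u_{m-1}-c_{m-1}u_m,\ u_m),$$
and let $\partial_\ell$ be the derivative with respect to the last of these coordinates. Then $\partial_\ell^\mu f(a)=\mu!\,F(c,1)\ne0$.

Only finitely many triples $(f,\mu,\ell)$ occur. The open sets
$$W_{f,\mu,\ell}=\{x\in N_\ell:\partial_\ell^\mu f(x)\ne0\},$$
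together with $N\setminus S(\mathcal G)$, cover $N$. Apply Lemma 2. On the piece assigned to $W_{f,\mu,\ell}$, define $Z$ by $\partial_\ell^{\mu-1}f=0$, and define $\mathcal C$ by (ii) with $\partial_\ell$ in place of $\partial_t$. On the remaining piece, let $Z$ be empty.

Then $Z$ is a closed smooth hypersurface containing $S(\mathcal G)$. Locally it is a graph $\ell_m=\varphi(x)$, where $x=(\ell_1,\dots,\ell_{m-1})$. With $t=\ell_m-\varphi(x)$ we have $\partial_t=\partial_\ell$, so (i)–(iii) hold.

(2) Away from the centre $C$, only units change. Let $a\in C$. Since $C\subset Z$ has normal crossings with $\mathcal E^{\rm new}$, a change of the $x$-coordinates alone gives
$$C=\{t=0,\ x_k=0\ (k\in I)\}$$
and preserves (i)–(iii). A point $a'\in N'$ over $a$ is a normal direction $[\xi:\tau]$, where $\tau$ is the $t$-component. It lies on $Z'$ exactly when $\tau=0$.

If $\tau=0$, then $a'$ lies in a chart (1) with $x_i=y$ and $t=yt'$. In that chart (i) holds, and
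$$\partial_{t'}^qh'=y^{-(\mu-q)}(\partial_t^qh)\circ\sigma\qquad\text{for }(h,\mu)\in\mathcal G,\ 0\le q\le\mu.$$
This gives (ii) and (iii) at $a'$.

It remains to show that $a'\in S(\mathcal G')$ forces $\tau=0$. Take $(f,\mu)$ as in (iii). It has order $\mu$ at $a$, and its initial form satisfies $\partial_t^{\mu-1}F=ct$ with $c\ne0$. By Lemma 4, $F$ has order $\mu$ at $(\xi,\tau)$. Hence $c\tau=0$. ∎

## 5. The induction

**Proposition 6.** *Suppose that a system in $M$ is exact, or that $\dim N<\dim M$. Then a finite sequence of permissible blowups makes its support empty.*

*Proof.* We give two procedures and argue by induction on $m=\dim N$. Procedure A treats exact systems, and calls Procedure B in dimension $m-1$. Procedure B treats systems with $m<\dim M$, and calls Procedure A in dimension $m$. Each stops as soon as its support is empty. An exact system of dimension $0$ has empty support, which starts the induction.

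### Procedure A, for an exact system $(N,\mathcal G,\mathcal E)$

Choose a reduction $(Z,\mathcal C,\emptyset)$ by Lemma 5. Call the present members of $\mathcal E$, and their later strict transforms, *old*. The hypersurfaces created from now on form $\mathcal E^{\rm new}$. Repeat the following step.

Let $s$ be the largest number of old hypersurfaces through a point of $S(\mathcal G)$. For a set $I$ of $s$ old hypersurfaces, let $W_I$ be the complement in $N$ of the other old hypersurfaces. These open sets cover $S(\mathcal G)$. Patch the tuples $(\theta_H)_{H\in I}$ on $W_I$ with $(1,\dots,1)$ on $N\setminus S(\mathcal G)$. We obtain functions $\eta_1,\dots,\eta_s$ on $N$ such that:

> $(*)$ At each $a\in S(\mathcal G)$, the $\eta_i$ that vanish at $a$ are local equations on $N$ of the old hypersurfaces through $a$, one for each.

Put
$$\mathcal H=\mathcal C\cup\{(\eta_i|_Z,1):1\le i\le s\}.\tag{2}$$
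Then $S(\mathcal H)$ consists of the points of $S(\mathcal G)$ that lie on exactly $s$ old hypersurfaces.

Let $C$ be permissible for $(Z,\mathcal H,\mathcal E^{\rm new})$. By $(*)$, near each of its points $C$ is contained in every old hypersurface through that point. So $C$ has normal crossings with all of $\mathcal E$, and it is permissible for $(N,\mathcal G,\mathcal E)$.

After blowing up $C$ we still have a reduction, by Lemma 5. Property $(*)$ holds for $\eta_i'=y^{-1}\eta_i\circ\sigma$, by (1). The transform of $\mathcal H$ is again given by (2).

We may therefore apply Procedure B to $(Z,\mathcal H,\mathcal E^{\rm new})$. When it ends, every point of $S(\mathcal G)$ lies on fewer than $s$ old hypersurfaces. Thus $s$ strictly decreases at each repetition, and $S(\mathcal G)$ eventually becomes empty.

### Procedure B, for a system $(N,\mathcal H,\mathcal E)$ with $\dim N<\dim M$

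Choose a common multiple $d$ of the weights, and replace each $(h,\mu)$ by $(h^{d/\mu},d)$. This preserves the support and commutes with transforms.

**Step B1: zero germs.** The set where all the $h$ have zero germ is clopen in $N$ and definable, by Lemma 1. If it is nonempty, it is a permissible centre, and we blow it up. This removes it from $N$. Now $\min_h\operatorname{ord}h$ is bounded on $N$.

**Factoring out the exceptional monomial.** For $H\in\mathcal E$ and $a\in H\cap N$, let $\alpha_H(a)$ be the largest $k$ such that $\theta_H^k$ divides every $h$ at $a$. Put $\alpha_H=0$ off $H$.

On $H\cap N$, the inequality $\alpha_H(a)\ge k$ says that every $h$ has order at least $k$ at all points of $H\cap N$ near $a$. So $\alpha_H$ is bounded and definable. In coordinates with $x_1=\theta_H$, the same inequality says that the germs of $\partial_{x_1}^qh|_{H\cap N}$ vanish for $q<k$. So $\alpha_H$ is locally constant on $H\cap N$, by (A3).

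Patch the functions $\theta_H^k$ on the open sets $N\setminus\{a\in H\cap N:\alpha_H(a)\ne k\}$. Let $D$ be the product of the resulting functions over all $H\in\mathcal E$. Then:

> $(**)$ We have $h=Dg_h$ for functions $g_h$ on $N$. At each point $a$, the germ of $D$ is a unit times a monomial in the equations of the members of $\mathcal E(a)$, and none of these equations divides all the $g_h$.

Put $\varepsilon(a)=\min_h\operatorname{ord}_ag_h$, and let $e$ be the maximum of $\varepsilon$ on $S(\mathcal H)$. Define
$$\mathcal G=\{(g_h,e)\}_h\cup\{(D,d-e)\},\tag{3}$$
omitting pairs of weight $\le0$. Since orders add under multiplication,
$$\varepsilon\le e\ \text{ on }S(\mathcal H),\qquad S(\mathcal G)=\{a\in S(\mathcal H):\varepsilon(a)=e\}.\tag{4}$$

A centre permissible for $(N,\mathcal G,\mathcal E)$ is thus permissible for $(N,\mathcal H,\mathcal E)$. After blowing it up,
$$h'=D'g_h',\qquad D'=y^{e-d}D\circ\sigma,\qquad g_h'=y^{-e}g_h\circ\sigma.$$
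The function $D'$ is again locally a unit times a monomial. By Lemma 4, over the centre the minimum order of the $g_h'$ is at most $e$, and $y$ does not divide them all. Nor does the equation of a strict transform $H'$ divide them all: it would then do so at nearby points of $H'\cap N'$ with $y\ne0$, contradicting $(**)$. Hence $(**)$, (3) and (4) persist, with the same $e$.

**Step B2: $e>0$.** By (4), the system $(N,\mathcal G,\mathcal E)$ is exact. Apply Procedure A to it. When that ends, $\varepsilon<e$ on $S(\mathcal H)$. Recompute $e$ and $\mathcal G$, and repeat until the support is empty or $e=0$.

**Step B3: $e=0$.** Now $S(\mathcal H)=\{a:\sum_H\alpha_H(a)\ge d\}$. Call $(\alpha_H(a))_{H\in\mathcal E}$ the *type* of $a$, and call its sum the *size*. Only finitely many types occur.

For $I\subset\mathcal E$, let $C_I$ be the set of $a\in N$ at which $I$ is minimal, under inclusion, with
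$$\sum_{H\in I}\alpha_H(a)\ge d.$$
This is a definable clopen subset of $N\cap\bigcap_{H\in I}H$, so it is a permissible centre. Blow up a nonempty $C_I$.

A point $a'\in N'$ over $a\in C_I$ lies in the chart (1) of some $H_0\in I$. The strict transform of $H_0$ misses that chart. The new hypersurface has exponent
$$\sum_{H\in I}\alpha_H(a)-d<\alpha_{H_0}(a),$$
by the minimality of $I$. No other exponent increases. So $a'$ has smaller size than $a$.

Let $n_k$ be the number of types of size $k$, and let $k_0$ be the largest size on $C_I$. Membership in $C_I$ depends only on the type, so the types occurring on $C_I$ disappear. All new types have size less than $k_0$. Thus $n_{k_0}$ decreases, and $n_k$ is unchanged for $k>k_0$. Sizes stay bounded, so the finite tuple $(\dots,n_1,n_0)$ decreases lexicographically. Hence the support is empty after finitely many such blowups. ∎

### The sequence of the theorem

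Let $\nu$ be the maximum order of $\mathcal I$, which is finite by Lemma 1. If $\nu>0$, apply Procedure A to the exact system
$$(M_0,\{(f_i,\nu)\}_i,E_0).$$
The ideal has order exactly $\nu$ along each centre, so the transformed functions generate its weak transform. By Lemma 4, its order never exceeds $\nu$. When the procedure ends, the maximum order is less than $\nu$.

Repeat with the current manifold, generators and exceptional family, until $\nu=0$. Every centre has normal crossings with $E_j$. At each blowup, the pull-back and the weak transform differ by a power of $y$. This proves (a).

Now let $p=1$. While $\nu\ge2$, the centres lie in $\operatorname{Sing}X_j$. When $\nu=1$, the hypersurface $X_j$ is smooth. As long as $s\ge1$ in the outermost call of Procedure A, the centres lie in $X_j\cap\bigcup E_j$.

Let $k$ be the first year in which either $X_k$ is empty, or $\nu=1$ and $s=0$. In the second case $X_k=S(\mathcal G)\subset Z$, and (iii) gives $Z\subset X_k$. So $X_k=Z$ meets no old hypersurface and is transverse to the new ones. This proves (b).

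It remains to check the condition on $\operatorname{inv}$ and to prove (c).

## 6. Admissibility

### The definition of the invariant

We recall the definition from [BM1, Chapter II and Remark 1.18]; it is also recalled in [N1, §3]. Suppose that $C_0,\dots,C_{j-1}$ are admissible. Let $a\in M_j$, with images $a_k\in M_k$. All data below are germs at $a$, and functions may be multiplied by units at any stage.

Let $\nu_1$ be the order at $a$ of the weak transform of $\mathcal I$. If $\nu_1=0$, put $\operatorname{inv}(a)=(0)$. Otherwise let $N_0=M_j$ and $\mathcal E_0=E_j(a)$, and let $\mathcal G_1$ consist of generators of the weak transform, each with weight $\nu_1$. Given the word $\omega=(\nu_1,s_1;\dots;\nu_r)$ and the data $(N_{r-1},\mathcal G_r,\mathcal E_{r-1})$, continue as follows.

* **(I1)** Let $i\le j$ be the first year in which $\operatorname{inv}(a_i)$ begins with $\omega$. Let $E^r$ consist of the members of $\mathcal E_{r-1}$ that arose from centres $C_k$ with $k<i$. Put $s_r=\#E^r$ and $\mathcal E_r=\mathcal E_{r-1}\setminus E^r$.

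* **(I2)** Choose coordinates $(x,t)$ on $N_{r-1}$ and a pair $(f,\mu)\in\mathcal G_r$ such that the members of $\mathcal E_r$ are given by $x$-coordinates and $\partial_t^\mu f(a)\ne0$. Put $N_r=\{\partial_t^{\mu-1}f=0\}$. Let $\mathcal H_r$ consist of the pairs $(\partial_t^qh|_{N_r},\mu_h-q)$, for $(h,\mu_h)\in\mathcal G_r$ and $0\le q<\mu_h$, and the pairs $(\theta_H|_{N_r},1)$, for $H\in E^r$.

* **(I3)** If all functions of $\mathcal H_r$ are zero, end the word with $\nu_{r+1}=\infty$. Otherwise raise them to powers so that they have a common weight $d$. Write $h=Dg_h$, where $D$ is their greatest common monomial divisor in the equations of $\mathcal E_r$. Put $e=\min_h\operatorname{ord}_ag_h$ and $\nu_{r+1}=e/d$. If $e=0$, end the word. Otherwise define $\mathcal G_{r+1}$ by (3).

The resulting word is $\operatorname{inv}(a)$, and words are ordered lexicographically. The word does not depend on the choices made [BM1, Chapter II]. If $a_k\notin C_k$, the definition reads the same at $a_k$ and $a_{k+1}$, so
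$$\operatorname{inv}(a_{k+1})=\operatorname{inv}(a_k).\tag{5}$$

### The invariant is the list of loop counters

Each blowup of §5 is made inside a chain of nested calls
$$\mathrm A_1,\ \mathrm B_1,\ \dots,\ \mathrm A_t,\ \mathrm B_t,$$
in Step B1 or Step B3 of the last call. Give the centre $C_j$ the *label*
$$\lambda_j=(\nu_1,s_1;\dots;\nu_t,s_t;\nu_{t+1}).$$
Here $\nu_1$ is the current value of $\nu$, and $s_r$ is the current value of $s$ in $\mathrm A_r$. The entry $\nu_{r+1}$ is the current value of $e/d$ in $\mathrm B_r$, taken to be $\infty$ in Step B1.

Each counter strictly decreases within its loop. Therefore the labels are non-increasing. Moreover, the blowups whose labels begin with $(\nu_1,s_1;\dots;\nu_r)$ are exactly those made during this particular call $\mathrm A_r$.

**Proposition 7.** *We have $\operatorname{inv}=\lambda_j$ on $C_j$. In particular, every centre is admissible.*

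*Proof.* Use induction on $j$, and let $a\in C_j$. The point $a$ lies in the support of every system in the chain. We show that the germs at $a$ of their current transforms are valid choices in (I1)–(I3).

This is true of the starting data, which are those of $\mathrm A_1$. Suppose the definition has produced the initial part $\omega=(\nu_1,s_1;\dots;\nu_r)$ of $\lambda_j$, together with the germ of the system $(N,\mathcal G,\mathcal E)$ of $\mathrm A_r$. Let $b$ be the year in which that call began, and let $i$ be the year in (I1).

An exceptional hypersurface through $a$ arose from a centre $C_k$ with $k<j$ and $a_k\in C_k$. For such $k$, we claim that
$$k\ge b\iff k\ge i.$$
If $k\ge b$, then $\operatorname{inv}(a_k)=\lambda_k$ begins with $\omega$, so $k\ge i$. Conversely, let $k\ge i$, and let $l$ be the first year $\ge i$ with $a_l\in C_l$. Then $l\le k$. By (5), $\lambda_l=\operatorname{inv}(a_l)=\operatorname{inv}(a_i)$ begins with $\omega$. Hence $b\le l\le k$.

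By the claim, $E^r$ is the set of old hypersurfaces of $\mathrm A_r$ through $a$, and $\mathcal E_r=\mathcal E^{\rm new}(a)$. Since $a$ lies in the support of (2), the set $E^r$ has exactly $s$ members. So (I1) gives the entry $s_r$ of the label.

By (i)–(iii) and $(*)$, the hypersurface $Z$ and the family (2) are a valid outcome of (I2).

Finally, consider (I3). If $\mathrm B_r$ is in Step B1, all its functions have zero germ at $a$, and (I3) gives $\infty$. Otherwise $(**)$ is the factorization required in (I3), and $\varepsilon(a)=e$ by (4). So (I3) gives the entry $e/d$ of the label. In Step B3 this entry is $0$, and both words end. In Step B2, (I3) produces the germ of the system of $\mathrm A_{r+1}$, and the argument continues. ∎

**Proof of (c).** Outside the zero set of the weak transform, $\operatorname{inv}=(0)$. Let $a\in M_j$ lie in that zero set. The last weak transform is the unit ideal, so there is a first year $l\ge j$ in which the centre contains a point over $a$. By (5) and Proposition 7,
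$$\operatorname{inv}(a)=\lambda_l\le\lambda_j.$$
The year $l$ depends definably on $a$ and takes finitely many values. Hence $\operatorname{inv}$ has finitely many level sets, all definable, and it attains its maximum $\lambda_j$ on $C_j$. This completes the proof of the theorem. ∎
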